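\documentclass[oneside,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}

\begin{document}

\title{\bf Parameter-uniform approximations for singularly perturbed convection-diffusion problems with discontinuous initial data, on general domains and in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A singularly perturbed parabolic convection-diffusion problem is considered on a Lipschitz domain in any number of space dimensions. The initial condition is only bounded and measurable, no compatibility is imposed, and the flow may vanish or be tangential to the boundary. An explicit monotone scheme is constructed, which computes the solution at any given point on a mesh that travels along the characteristic through that point. Its error is $O(N^{-1}(\ln N)^2)$, uniformly in the point and in the diffusion parameter $\ve$, provided that the contact between the flow and the boundary is of finite type. This holds for all analytic flows in piecewise analytic domains. Without the proviso, $\ln N$ is replaced by $\ln (N/\ve)$. For analytic flows and geometry it is deduced that a global layer-adapted mesh, of a size independent of $\ve$, always exists. The method extends to steady problems and gives parameter-uniform approximations for the Hemker problem.
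\end{abstract}

\section{Introduction}

This paper is concerned with the following problem in $n\ge 1$ space dimensions: Find $u$ such that
\begin{subequations}\label{problem}
\begin{align}
&-\ve \Delta u + a\cdot\nabla u + bu+u_t = f, \quad (x,t)\in Q:=\Omega\times(0,T],\\
& u=0 \ \hbox{ on } \partial\Omega\times(0,T],\qquad u(\cdot,0)=\phi\in L^\infty(\Omega),
\end{align}
\end{subequations}
where $0<\ve\le1$. A layer may be launched by each jump of $\phi$, each mismatch with the boundary data, each corner and each point where the flow touches the boundary. These layers move, deform and collide. A method is parameter-uniform \cite{fhmos} if its maximum pointwise error tends to zero at a rate that does not depend on $\ve$.

Our starting point is the paper \cite{GO1} of Gracia and O'Riordan, where $n=1$, $a>0$ and $\phi$ has one jump, at $x=d$. They subtract a complementary error function, align a Shishkin mesh with the characteristic from $(d,0)$, and prove almost first order convergence. Their analysis needs corner compatibility, the conditions $a_x(d,0)=0$ and $[\phi'](d)=0$, and two restrictions on $T$, one of which keeps the interior layer away from the boundary layer. They leave the case $[\phi'](d)\ne0$ open. For $a=a(t)$, a jump in $\phi'$ and the merging of the two layers are treated in \cite{GO2}. Related one-dimensional results are in \cite{GO3,Sh06,ShSh}, and \cite{Sh08} shows that rectangular meshes cannot resolve a moving layer uniformly. In two dimensions curved boundaries cause difficulties even for steady problems with smooth data. The result for a disc in \cite{HO1} constrains the data near the two characteristic points. For the Hemker problem \cite{Hemker}, the convergence of the Shishkin mesh algorithm in \cite{HO2} is reported not to be uniform in $\ve$.

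The parameter-uniform methods in these papers rest on a decomposition of the solution into explicitly described layers, so each configuration needs a new analysis. Here no layers are identified. To find $u(x,t)$ we follow the characteristic backwards from $(x,t)$ and discretize only a neighbourhood of it, of width about $\sqrt{\ve s}$ after time $s$. In stretched variables the equation there is not singularly perturbed. The difficulty passes to the boundary, which can sweep through this neighbourhood at a speed of order $\ve^{-1/2}$, and can do so at many time scales. The main step is an estimate for the error at the boundary in which this speed does not appear. We obtain three results.
\begin{itemize}
\item Theorem \ref{main} gives an approximation $U$ with
\[
\sup_{(x,t)\in Q}|U(x,t)-u(x,t)|\le CN^{-1}(\ln N)^2
\]
for every bounded $\phi$, every dimension and every $T$. The domain is Lipschitz, and the flow is subject only to a finite type condition at the boundary. Without that condition only a factor logarithmic in $\ve$ is lost.
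\item Theorem \ref{mesh} shows that, for analytic flows and piecewise analytic geometry, the same accuracy is attained by a piecewise constant function on a single mesh of $Q$. The number and the complexity of its cells are bounded independently of $\ve$.
\item Theorem \ref{steady} and Example \ref{hemker} give parameter-uniform error bounds for steady problems with characteristic boundary points, including the Hemker problem.
\end{itemize}
We know of no earlier parameter-uniform error bound in the maximum norm for general flows on general domains.

The proofs are probabilistic and use several known ideas. The stretching about a characteristic is classical \cite{FW}. Deterministic schemes for small diffusion were derived from the Feynman--Kac formula in \cite{MT}, for the Cauchy problem. For a fixed diffusion, the error caused by a discretely monitored boundary is analysed in \cite{Gobet}, the sensitivity of crossing probabilities to the boundary in \cite{BN,DB}, and lattice chains with Gaussian weights in \cite{LB}. Our coupling of the scheme with a diffusion combines the smoothing property of discrete Gaussians \cite{Peikert} with an intertwining in the sense of \cite{RP}.

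The generality has a price. One value $U(x,t)$ takes about $N^{n+2}$ unknowns, so a fitted mesh is much cheaper whenever one is known. As in \cite{GO1}, the characteristics are taken as given; \S\ref{sec:inexact} shows how accurately they are needed and that this need is unavoidable. Theorem \ref{mesh} is an existence result. Discontinuous boundary data are not treated, and no computations are reported.

In \S\ref{sec:cont} the problem is transformed to the moving frame. The scheme is defined and analysed in \S\ref{sec:method}, and global meshes are obtained in \S\ref{sec:mesh}. Steady problems and inexact characteristics are the subject of \S\ref{sec:mod}, and \S\ref{sec:ex} contains examples. Two lemmas on the continuous problem are proved in the appendices.

{\bf Notation:} The positive constants $C$ and $c$ may change from line to line. They depend on the data, but not on $\ve$, the discretization parameters or the point $(x,t)$. We write $F\asymp G$ for $cG\le F\le CG$. The supremum norm is $\|\cdot\|$, and $\|\cdot\|_2$ is the mean square norm of a random variable. The centred Gaussian density on $\R^n$ with covariance $vI$ is $G_v$.

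\section{Continuous problem}\label{sec:cont}

We assume throughout that
\begin{subequations}\label{assume}
\begin{align}
&\Omega\subset\R^n \hbox{ is a Lipschitz domain with compact, nonempty boundary};\\
&a\in C^2(\R^n\times[0,T]) \hbox{ is bounded, with bounded derivatives};\\
&b\ge0 \hbox{ and } f \hbox{ are bounded and Lipschitz on } \R^n\times[0,T];\\
&\phi \hbox{ is a bounded Borel function, extended by zero outside }\Omega.
\end{align}
\end{subequations}
Boundary data that are the trace of a function with three bounded derivatives can be subtracted from $u$, and need not be compatible with $\phi$.

There are a Lipschitz vector field $\nu$ with $|\nu|\le1$ and constants $\kappa,r_0\in(0,1]$ such that
\begin{equation}\label{cone}
z\in\Omega,\ \ |\zeta-z|\le r_0,\ \ 0\le r\le r_0,\ \ |v|\le\kappa
\quad\Longrightarrow\quad z+r(\nu(\zeta)+v)\in\Omega .
\end{equation}
To see this, cover $\partial\Omega$ by small balls near which $\Omega$ is a Lipschitz epigraph in a direction $\nu_i$. Put $\nu=\sum\psi_i\nu_i$, where the $\psi_i$ form a subordinate partition of unity near $\partial\Omega$. The displacements $r\psi_i(\zeta)(\nu_i+v)$ can then be applied one at a time without leaving $\Omega$.

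Fix $(x,t)\in Q$ and put $\mu:=\sqrt{2\ve}$. The backward characteristic $\xi$, the moving frame $X$ and the distance $\rho$ are defined for $0\le s\le t$ by
\begin{gather*}
\xi'(s)=-a(\xi(s),t-s),\qquad \xi(0)=x,\\
X(y,s):=\xi(s)+\mu y,\qquad \rho(s):=\dist(\xi(s),\R^n\setminus\Omega).
\end{gather*}
Wherever $X(y,s)\in\Omega$, the function $v(y,s):=u(X(y,s),t-s)$ satisfies
\begin{equation}\label{transformed}
v_s+\tfrac12\Delta_y v+\beta\cdot\nabla_y v-bv+f=0,
\end{equation}
where
\begin{equation}\label{beta-def}
\beta(y,s):=\frac{a(\xi(s),t-s)-a(X(y,s),t-s)}{\mu}
=-\int_0^1\nabla a(X(ry,s),t-s)\,y\,dr .
\end{equation}
With $L:=\|\nabla a\|$ we have, uniformly in $\ve$,
\begin{equation}\label{beta}
\begin{gathered}
\beta(0,s)=0,\qquad |\beta(y,s)-\beta(y',s)|\le L|y-y'|,\\
|\beta(y,s)-\beta(y,s')|\le C|y|\,|s-s'|.
\end{gathered}
\end{equation}

Let $B$ be a standard Brownian motion in $\R^n$, and let $Y$ solve $dY=\beta(Y,s)ds+dB$, $Y_0=0$. By Gronwall's inequality $\sup_{r\le s}|Y_r|\le e^{LT}\sup_{r\le s}|B_r|$, and so
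\begin{equation}\label{tail}
\P\Bigl(\sup_{r\le s}|Y_r|\ge\theta\sqrt s\Bigr)\le Ce^{-c\theta^2},\qquad \theta\ge0,\ 0<s\le t.
\end{equation}
For a continuous path $Z$ on $[0,t]$, let $\tau(Z)$ be the first $s$ with $X(Z_s,s)\notin\Omega$, or $\infty$ if there is none. Put $D_s:=\exp(-\int_0^sb(X(Z_r,r),t-r)dr)$ and
\[
\mathcal F(Z):=\one_{\tau(Z)>t}\,D_t\,\phi(X(Z_t,t))+\int_0^t\one_{\tau(Z)>s}\,D_s\,f(X(Z_s,s),t-s)\,ds .
\]
Then $|\mathcal F|\le\|\phi\|+T\|f\|$, and the bounded solution of (\ref{problem}) is given by the Feynman--Kac formula \cite{Freidlin}
\begin{equation}\label{FK}
u(x,t)=\E\,\mathcal F(Y).
\end{equation}

The following standard estimate takes the place of a comparison principle. We say that an adapted process $Z$ with $Z_0=0$ has \emph{defect} $\gamma$ if $dZ=(\beta(Z,s)+\gamma_s)ds+dB$, where $\gamma$ is progressively measurable.

\begin{lemma}\label{girsanov}
If $Z$ has defect $\gamma$ and $\mathcal S$ is a Borel set of paths on $[0,t']$, $t'\le t$, then
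\[
|\P(Z\in\mathcal S)-\P(Y\in\mathcal S)|\le\frac12\Bigl(\E\int_0^{t'}|\gamma_s|^2ds\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
By stopping and passing to the limit, we may assume that $\int|\gamma|^2$ is bounded. Under $d\P':=\exp(-\int\gamma\cdot dB-\frac12\int|\gamma|^2)d\P$ the process $Z$ has the law of $Y$, by Girsanov's theorem. The relative entropy of $\P$ with respect to $\P'$ is $\frac12\E\int|\gamma|^2$. Now apply Pinsker's inequality.
\end{proof}

Next we count the time scales at which the boundary is close to the characteristic. Call $I_\ell:=[2^{-\ell-1}t,2^{-\ell}t]$, $\ell\ge0$, a \emph{level}, and define
\[
\theta_\ell:=\min_{s\in I_\ell}\frac{\rho(s)}{\mu\sqrt s},\qquad
K:=\sup_{\Theta\ge1}\#\{\ell:\ \Theta\le\theta_\ell\le2\Theta\}.
\]
Let $\mathcal D:=\partial_t+a\cdot\nabla$. The flow is of \emph{finite type} if every point of $\partial\Omega\times[0,T]$ has a neighbourhood $W$ carrying finitely many functions $p_i$ with these two properties:
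\begin{enumerate}
\item[(F1)] at each $(z,t')\in W$ with $z\in\Omega$, we have $\dist(z,\partial\Omega)\asymp|p_i(z,t')|$ for at least one $i$;
\item[(F2)] for each $i$ there is a $d\ge0$ such that $p_i,\dots,\mathcal D^{d+1}p_i$ are continuous and $|\mathcal D^{d+1}p_i|\le C\sum_{j\le d}|\mathcal D^jp_i|$ in $W$.
\end{enumerate}
This holds with $d=1$ when the flow is transversal to a $C^2$ boundary, or to each closed face of a convex polytope. It holds with $d=0$ along a smooth impermeable wall, and with some $d$ at a tangency of finite order. We call $\Omega$ \emph{piecewise analytic} if, near each boundary point, an analytic diffeomorphism maps it onto part of a polytope, which need not be convex.

\begin{lemma}\label{count}
\begin{enumerate}
\item[(a)] In all cases $K\le C(1+\ln(1+T/\ve))$, where $C$ depends only on $\|a\|$.
\item[(b)] If the flow is of finite type, then $K\le C$.
\item[(c)] If $\Omega$ is piecewise analytic and $a$ is analytic near $\partial\Omega\times[0,T]$, then the flow is of finite type.
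\end{enumerate}
\end{lemma}

\begin{lemma}\label{deep}
Let $N\ge3$, and let $J_0$ be the number of levels $I_\ell\subset(0,t/N]$ with $\theta_\ell<1$. Then $|u(x,t)|\le C(N^{-1}+e^{-cJ_0})$.
\end{lemma}

These lemmas are proved in Appendices A and B.

\section{Numerical method in the moving frame and associated error analysis}\label{sec:method}

Let $N\ge3$ be an integer, $R\ge\ln N$ and $q:=1+N^{-2}$. We discretize (\ref{transformed}) in the region $|y|\le R\sqrt s$. For small $s$, short time steps are needed only while this region meets the boundary. Accordingly, put
\begin{equation}\label{active}
A:=\{0\}\cup[t/N,t]\cup\{s\in[0,t]:\ \rho(s)\le R\mu\sqrt s\}.
\end{equation}
Starting from $s=t$, apply repeatedly the map
\begin{equation}\label{recursion}
s\mapsto\min\{s/q,\ \max(A\cap[0,s])\}.
\end{equation}
Since $\rho(0)>0$, the origin is an isolated point of the closed set $A$, and it is reached after finitely many steps. Label the resulting nodes $0=s_0<s_1<\dots<s_M=t$, and set
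\[
k_m:=s_{m+1}-s_m,\qquad e_m:=\frac{k_m}{s_{m+1}}\in\Bigl[\frac1{N^2+1},1\Bigr],\qquad \Lambda:=\sum_{m<M}e_m .
\]
The step $[s_m,s_{m+1}]$ is \emph{fine} if $s_m=s_{m+1}/q$, and \emph{coarse} otherwise. A fine step contains a point of $A$ and has $k_m=s_m/N^2$. For a coarse step, $s_m\in A$ and $(s_m,s_{m+1}]$ is disjoint from $A$, so the step lies in $[0,t/N]$. Hence
\begin{equation}\label{steps}
k_m\ge s_m/N^2,\qquad \sum_{m<M}k_m^2\le CN^{-2}.
\end{equation}

If $\Lambda>R^2$ we set $U(x,t):=0$. This is detected after at most $(N^2+1)R^2+1$ applications of (\ref{recursion}). Otherwise $M\le(N^2+1)R^2$, and we use the uniform space meshes
\[
\omega_0:=\{0\},\qquad \omega_m:=\{y\in h_m\Z^n:\ |y|\le R\sqrt{s_m}\},\qquad h_m:=\frac{\sqrt{s_m}}{NR}.
\]
The boundary enters through a mask. On a fine step, $\chi_m(y):=1$ if $X(y,s)\in\Omega$ for all $s\in[s_m,s_{m+1}]$, and $\chi_m(y):=0$ otherwise. On a coarse step, $\chi_m:=1$. Define
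\[
w_m(y,y'):=h_{m+1}^n\,G_{v_m}\bigl(y'-y-k_m\beta(y,s_m)\bigr),\qquad v_m:=(1-N^{-2})k_m,
\]
and write $f_m(y):=f(X(y,s_m),t-s_m)$, and similarly $b_m(y)$. The discrete problem is: Find $V_m$ on $\omega_m$, for $m=M,\dots,0$, such that
\begin{subequations}\label{scheme}
\begin{align}
V_M(y)&=\int_{\R^n}\phi(X(z,t))\,G_{t/N^2}(z-y)\,dz,\label{start}\\
V_m(y)&=\chi_m(y)\Bigl(k_mf_m(y)+e^{-k_mb_m(y)}\sum_{y'\in\omega_{m+1}}w_m(y,y')V_{m+1}(y')\Bigr).
\end{align}
\end{subequations}
The approximation is $U(x,t):=V_0(0)$. The scheme is explicit and monotone. It has at most $CN^{n+2}R^{2n+2}$ unknowns. The set $A$ and the masks involve only the characteristic $\xi$ and its translates.

We shall use the Poisson summation formula in the form
\begin{equation}\label{poisson}
h^n\sum_{y\in h\Z^n}G_v(y-z)=e^{O(\vartheta)},\qquad \vartheta:=e^{-7R^2},\qquad\hbox{if } v\ge\tfrac25R^2h^2,
\end{equation}
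uniformly in $z$. Indeed, for $n=1$ the sum differs from $1$ by at most $2\sum_{l\ge1}e^{-2\pi^2l^2v/h^2}$. Put $\sigma_m:=\sqrt{s_m}/N=Rh_m$. Then
\begin{equation}\label{variances}
v_m\ge\tfrac45\sigma_{m+1}^2,\qquad v_m+\sigma_{m+1}^2=k_m+\sigma_m^2 .
\end{equation}
So the weights $w_m(y,\cdot)$ sum to $e^{O(\vartheta)}$ over the whole lattice. As $R\ge\ln N$, for any fixed $p$ and $c$ we have
\begin{equation}\label{small}
(NR)^pe^{-cR^2}\le CN^{-1}.
\end{equation}
In particular $M\vartheta\le C/N$, and therefore $|U|\le C$.

\begin{remark}
Discarding the weights with $|y'-y-k_m\beta(y,s_m)|>R\sqrt{k_m}$ changes each row sum by at most $Ce^{-cR^2}$, and so changes $U$ by at most $C/N$. The stencil then has at most $C(NR^2\sqrt{e_m})^n$ points, and $U(x,t)$ costs at most $CN^{n+\max\{n,2\}}R^{4n+2}$ operations.
\end{remark}

Our aim is the bound $|U-u|\le CR^2/N$. Since $U$ and $u$ are bounded, we may assume in the next three lemmas that $R^2/N$ is sufficiently small. Then $N$ and $R$ are large. We also assume that
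\begin{equation}\label{KR}
K\le C_0R
\end{equation}
for a fixed constant $C_0$. The first lemma justifies the rule for large $\Lambda$.

\begin{lemma}\label{abandon}
If $\Lambda>R^2-1$, then $|u(x,t)|\le CN^{-1}$.
\end{lemma}
\begin{proof}
Let $J$ be the number of levels that meet $A$. For $m\ge1$ the interval $[s_m,qs_m]$ contains a point of $A$. If this point is in $I_\ell$, then $s_m\in[2^{-\ell-2}t,2^{-\ell}t]$. Since $e_m\le\min\{1,\ln(s_{m+1}/s_m)\}$, the steps starting in that interval contribute at most $1+\ln4<3$ to $\Lambda$. Hence $\Lambda\le1+3J$.

At most $2+\log_2N$ levels meet $[t/N,t]$, and at most $K(1+\log_2R)$ levels have $1\le\theta_\ell\le R$. Any other level that meets $A$ is counted by $J_0$. By (\ref{KR}), $J_0\ge R^2/4$ for large $R$. The result follows from Lemma \ref{deep} and (\ref{small}).
\end{proof}

From now on $\Lambda\le R^2$. We couple the scheme with a continuous path, by constructing a process $Z$ and random lattice points $H_m\in h_m\Z^n$. Put $Z_0=H_0=0$ and
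\begin{equation}\label{Z}
Z_s:=Z_{s_m}+(s-s_m)\beta(H_m,s_m)+B_s-B_{s_m},\qquad s_m\le s\le s_{m+1}.
\end{equation}
At time $s_{m+1}$, using fresh randomness independent of $B$, choose $H_{m+1}=y'\in h_{m+1}\Z^n$ with probability proportional to
\[
w_m(H_m,y')\,G_{\sigma_{m+1}^2}(Z_{s_{m+1}}-y').
\]
Then $B$ is still a Brownian motion in the enlarged filtration. Let $S_m$ be the indicator of the event that $H_j\in\omega_j$ and $\chi_j(H_j)=1$ for all $j\le m$, where $\chi_M:=1$. With $\tilde D_m:=\exp(-\sum_{j<m}k_jb_j(H_j))$, define
\[
\mathcal F^N:=S_M\tilde D_M\,\phi(X(Z_t,t))+\sum_{m<M}k_mS_m\tilde D_mf_m(H_m).
\]

\begin{lemma}\label{coupling}
\begin{enumerate}
\item[(a)] $|U(x,t)-\E\mathcal F^N|\le CN^{-1}$.
\item[(b)] For $m\ge1$, $Z_{s_m}-H_m$ has a density bounded by $CG_{\sigma_m^2}$.
\item[(c)] $\|H_m\|_2\le C\sqrt{s_m}$, and $\|Z_s-H_m\|_2\le C\sqrt{k_m}$ for $s\in[s_m,s_{m+1}]$.
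\item[(d)] The defect $\gamma$ of $Z$ satisfies $\E\int_0^t|\gamma_s|^2ds\le CN^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that the joint density of $(H_1,\dots,H_m,Z_{s_m})$ at $(y_1,\dots,y_m,z)$ is
\begin{equation}\label{joint}
e^{O(m\vartheta)}\,G_{\sigma_m^2}(z-y_m)\prod_{j<m}w_j(y_j,y_{j+1}),\qquad y_0=0,
\end{equation}
with an implied constant that depends only on $n$. For $m=0$ this is read as a unit mass at the origin. Assume (\ref{joint}) for $m$, and put $\bar y:=y_m+k_m\beta(y_m,s_m)$. By (\ref{Z}), the density of $(H_1,\dots,H_m,Z_{s_{m+1}})$ is given by (\ref{joint}) with $G_{k_m+\sigma_m^2}(z-\bar y)$ in place of $G_{\sigma_m^2}(z-y_m)$. Completing the square and using (\ref{variances}),
\[
G_{v_m}(y'-\bar y)\,G_{\sigma_{m+1}^2}(z-y')=G_{k_m+\sigma_m^2}(z-\bar y)\,G_{\bar v}(y'-\bar z),
\]
where $\bar z$ does not depend on $y'$ and
\[
\bar v=\frac{v_m\sigma_{m+1}^2}{v_m+\sigma_{m+1}^2}\ge\tfrac25R^2h_{m+1}^2 .
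\]
By (\ref{poisson}), the normalizing sum in the choice of $H_{m+1}$ is therefore $e^{O(\vartheta)}G_{k_m+\sigma_m^2}(z-\bar y)$. Multiplying the density by the probability of choosing $y_{m+1}$ gives (\ref{joint}) for $m+1$.

If the recursion (\ref{scheme}) is written out, $V_0(0)$ becomes the expectation of $\mathcal F^N$, term by term, with respect to (\ref{joint}) without the factor $e^{O(m\vartheta)}$. Since $M\vartheta\le C/N$, this proves (a). Summing (\ref{joint}) over the lattice points gives (b).

From (b), (\ref{Z}) and (\ref{beta}) we obtain $\|H_m\|_2\le C\sqrt{s_m}+L\sum_{j<m}k_j\|H_j\|_2$. The discrete Gronwall inequality gives the first bound in (c). The second follows from (\ref{Z}), (b) and $\sigma_m^2\le k_m$.

On the $m$th step the defect is $\gamma_s=\beta(H_m,s_m)-\beta(Z_s,s)$. So $\|\gamma_s\|_2\le C\sqrt{k_m}$, by (\ref{beta}) and (c), and (d) follows from (\ref{steps}).
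\end{proof}

The next lemma is the core of the analysis. Both the mask and the true boundary condition are trapped between the boundary conditions for two displaced copies of $Z$, and these copies have almost the same law.

\begin{lemma}\label{boundary}
We have $\P(S_M\ne S_{M-1})\le CN^{-1}$ and
\[
\E\,|S_m-\one_{\tau(Z)>s_{m+1}}|\le CR^2N^{-1},\qquad 0\le m<M .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the lattice points stay close to the path.} Consider the conditions
\begin{enumerate}
\item[(E1)] for all $m$, $|Z_{s_m}-H_m|\le R\sigma_m$, and $|B_s-B_{s_m}|\le R\sqrt{k_m}$ on the $m$th step;
\item[(E2)] for all $m$, $|Z_{s_m}|\le\frac12R\sqrt{s_m}$; and $|Z_s-Z_{s'}|\le r_0/4$ whenever $|s-s'|\le R^{-2}$.
\end{enumerate}
Condition (E1) fails with probability at most $CMe^{-cR^2}\le C/N$, by Lemma \ref{coupling}(b). Condition (E2) concerns only the path $Z$. By Lemmas \ref{girsanov} and \ref{coupling}(d), we may replace $Z$ by $Y$ in it at a cost of $C/N$. For $Y$, the first part is controlled by (\ref{tail}). For the second part use
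\[
|Y_s-Y_{s'}|\le|B_s-B_{s'}|+LR^{-2}\sup|Y|.
\]
Except with probability $CR^2e^{-cR^2}$, the first term is at most $r_0/8$ for all such $s,s'$, and $\sup|Y|\le R\sqrt T$. So (E2) also fails with probability at most $C/N$.

Under (E1) and (E2), $H_m\in\omega_m$ for all $m$. This proves the first assertion. Moreover, by (\ref{Z}), on every fine step
\begin{equation}\label{close}
|Z_s-H_m|\le R\sigma_m+Lk_mR\sqrt{s_m}+R\sqrt{k_m}\le\delta\sqrt{s_m},\qquad\delta:=CR/N .
\end{equation}

\emph{Step 2: two displaced paths.} Let $\eta(s)$ be the piecewise linear interpolant of $\kappa^{-1}\delta\sqrt s$ at the nodes $s_m$. Then
\[
\int_0^t(\eta')^2ds=\frac{\delta^2}{\kappa^2}\sum_{m<M}\frac{k_m}{(\sqrt{s_{m+1}}+\sqrt{s_m})^2}\le\frac{\delta^2\Lambda}{\kappa^2}\le C\delta^2R^2 .
\]
With $Z_r:=0$ for $r<0$, define the adapted processes
\[
\zeta_s:=\xi(s)+\mu R^2\int_{s-R^{-2}}^sZ_r\,dr,\qquad Z^\pm_s:=Z_s\pm\eta(s)\nu(\zeta_s).
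\]
By (\ref{Z}) and Lemma \ref{coupling}(c), $\|Z_s-Z_{s'}\|_2\le C|s-s'|^{1/2}$. Hence $\|\zeta'_s\|_2\le CR$. The defect of $Z^\pm$ is
\[
\gamma^\pm_s=\gamma_s+\beta(Z_s,s)-\beta(Z^\pm_s,s)\pm\frac{d}{ds}\bigl(\eta(s)\nu(\zeta_s)\bigr),
\]
and so $\E\int|\gamma^\pm|^2\le C(N^{-2}+\delta^2R^2)$. By Lemma \ref{girsanov}, for every Borel set $\mathcal S$ of paths,
\begin{equation}\label{laws}
|\P(Z^\pm\in\mathcal S)-\P(Y\in\mathcal S)|\le CR^2/N .
\end{equation}

\emph{Step 3: coarse steps.} Consider the condition
\begin{enumerate}
\item[(E3)] $X(Z_s,s)\in\Omega$ and $X(Z^+_s,s)\in\Omega$ for all $s\in[0,t]\setminus A$.
\end{enumerate}
If $X(Y_s,s)\notin\Omega$ for some $s\in I_\ell\setminus A$, then $|Y_s|\ge\rho(s)/\mu\ge\max\{R,\theta_\ell\}\sqrt s$. A level with $\theta_\ell\le R$ meets $A$, and hence meets a fine step. A fine step meets at most two levels, so there are at most $2M$ such levels. By (\ref{tail}), the probability that $X(Y_s,s)\notin\Omega$ for some $s\notin A$ is at most
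\[
C\sum_\ell e^{-c\max\{R,\theta_\ell\}^2}\le CMe^{-cR^2}+CK\sum_{j\ge0}e^{-c4^jR^2}\le CN^{-1}.
\]
We transfer this bound to $Z$ by Lemma \ref{girsanov} and to $Z^+$ by (\ref{laws}). Thus the event $\mathcal E$ on which (E1), (E2) and (E3) all hold satisfies $\P(\mathcal E^c)\le CR^2/N$.

\emph{Step 4: fine steps.} Work on $\mathcal E$, and let $s$ lie in the fine step $[s_j,s_{j+1}]$. Put $r:=\mu\eta(s)$, which is at most $r_0/2$ because $R/N$ is small, and
\[
z^0:=X(Z_s,s),\qquad z^h:=X(H_j,s),\qquad z^\pm:=X(Z^\pm_s,s)=z^0\pm r\nu(\zeta_s).
\]
By (\ref{close}), $z^h=z^0+rv$ with $|v|\le\kappa$. By (E2), $|\zeta_s-z^0|\le r_0/2$. So all four points are within $r_0$ of $\zeta_s$, and (\ref{cone}) gives
\[
z^-\in\Omega\ \Rightarrow\ z^0\in\Omega \hbox{ and } z^h\in\Omega;\qquad
z^0\in\Omega\hbox{ or }z^h\in\Omega\ \Rightarrow\ z^+\in\Omega .
\]
The coarse steps are covered by (E3). Therefore, on $\mathcal E$, both $S_m$ and $\one_{\tau(Z)>s_{m+1}}$ lie between $\one_{\tau(Z^-)>s_{m+1}}$ and $\one_{\tau(Z^+)>s_{m+1}}$. It follows that
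\[
\E\,|S_m-\one_{\tau(Z)>s_{m+1}}|\le\P(\tau(Z^+)>s_{m+1})-\P(\tau(Z^-)>s_{m+1})+2\P(\mathcal E^c),
\]
and (\ref{laws}) completes the proof.
\end{proof}

For ordinary discontinuous data the averages in (\ref{start}) are not needed. Call $\phi$ \emph{piecewise Lipschitz} if it is Lipschitz on each set of a finite Borel partition $\{P_i\}$ of $\R^n$, and the boundaries $\partial P_i$ lie in finitely many rotated graphs of Lipschitz functions.

\begin{theorem}\label{main}
Assume (\ref{assume}). Let $u$ be the solution of (\ref{problem}), and let $U$ be the approximation defined above. The following bounds hold for all $0<\ve\le1$ and $N\ge3$.
\begin{enumerate}
\item[(a)] If the flow is of finite type and $R=\ln N$, then
\[
\sup_Q|U-u|\le CN^{-1}(\ln N)^2 .
\]
\item[(b)] For every flow, if $R=\ln(N/\ve)$, then
\[
\sup_Q|U-u|\le CN^{-1}(\ln(N/\ve))^2 .
\]
\end{enumerate}
The constant depends on $\phi$ only through $\|\phi\|$. If $\phi$ is piecewise Lipschitz, both bounds also hold, with a constant depending on $\phi$, when (\ref{start}) is replaced by $V_M(y)=\phi(X(y,t))$.
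\end{theorem}
\begin{proof}
In both cases (\ref{KR}) holds, by Lemma \ref{count}. If $\Lambda>R^2$, apply Lemma \ref{abandon}. Otherwise, (\ref{FK}) and Lemmas \ref{girsanov} and \ref{coupling} give
\[
|U(x,t)-u(x,t)|\le CN^{-1}+\E\,|\mathcal F^N-\mathcal F(Z)|.
\]
By Lemma \ref{coupling}(c) and (\ref{steps}),
\[
\sum_{m<M}\int_{s_m}^{s_{m+1}}\E\,|f(X(Z_s,s),t-s)-f_m(H_m)|\,ds\le C\sum_{m<M}k_m^{3/2}\le CN^{-1},
\]
and the same holds for $b$. Since $k_m\le C/N$, it follows that $\E|D_s-\tilde D_m|\le C/N$ on the $m$th step, and $\E|D_t-\tilde D_M|\le C/N$. Replacing $\one_{\tau(Z)>s}$ by $\one_{\tau(Z)>s_{m+1}}$ on the $m$th step alters the integrand of $\mathcal F(Z)$ on at most one step, and so costs at most $C/N$. Lemma \ref{boundary} now gives $\E|\mathcal F^N-\mathcal F(Z)|\le CR^2/N$.

With point values, $\phi(X(Z_t,t))$ is replaced by $\phi(X(H_M,t))$ in $\mathcal F^N$. Under (E1) the two arguments are within $\mu R\sqrt t/N$ of each other. If they lie in the same $P_i$, the two values differ by at most $CR/N$. If not, then for one of the graphs, say $z_n=\psi(z')$, we have
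\[
|\Psi(Z)|\le r:=CR/N,\qquad\hbox{where}\quad\Psi(Z):=\frac{z_n-\psi(z')}{\mu\sqrt t},\quad z=X(Z_t,t).
\]
Adding $\pm2rs/\sqrt t$ to the last component of $Z_s$ changes $\Psi$ by $\pm2r$, and changes the defect by at most $Cr$ in $L^2(0,t)$. By Lemma \ref{girsanov},
\[
\P(|\Psi(Z)|\le r)\le\P(\Psi(Z)-2r<0)-\P(\Psi(Z)+2r<0)\le Cr .
\]
So the additional error is at most $CR/N$.
\end{proof}

\section{Global approximations on a finite mesh}\label{sec:mesh}

Theorem \ref{main} gives an approximation at every point. We now ask whether finitely many of these values are enough to represent $u$ on all of $Q$.

We use the o-minimal structure of globally subanalytic sets \cite{DM}, whose members are called \emph{definable}. It contains the semialgebraic sets and the graphs of analytic functions restricted to compact boxes. It is closed under Boolean operations and projections, so conditions built with quantifiers are definable. A \emph{definable family} consists of the fibres of one definable set over a space of parameters. The number of connected components is uniformly bounded in such a family.

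We also need the following result of Basu \cite[Theorem 2.5]{Basu}. Given finitely many definable families of subsets of $\R^k$, there are a constant $C$ and finitely many further definable families with this property. For any $\mathcal N$ members of the given families, $\R^k$ has a cylindrical decomposition into at most $C\mathcal N^{2(2^k-1)}$ cells, taken from the further families, such that each of the $\mathcal N$ sets is a union of cells.\footnote{The theorem is stated in \cite{Basu} for one closed family. Every definable set is a Boolean combination of closed ones, and several families can be merged by adding a parameter. Each cell is homeomorphic to an open cube of some dimension.}

\begin{theorem}\label{mesh}
In addition to (\ref{assume}), let $\Omega$ be bounded and piecewise analytic. Let $a$ be analytic near $\mathcal B\times[0,T]$, where the closed ball $\mathcal B$ contains all the backward characteristics issuing from $\bar Q$. Let $\phi$ be piecewise Lipschitz, with definable pieces $P_i$.

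Then there are an exponent $p$ and finitely many definable families, independent of $\ve$ and $N$, with the following property. For all $0<\ve\le1$ and $N\ge3$, the set $Q$ can be partitioned into at most $CN^p$ cylindrical cells from these families so that
\[
\sup_Q|\bar U-u|\le CN^{-1}(\ln N)^2 .
\]
Here $\bar U$ is constant on each cell, and equal to the value of $U$ at any one point of that cell.
\end{theorem}
\begin{proof}
Take $R=\ln N$ and use point values of $\phi$. By Lemma \ref{count}(c), Theorem \ref{main}(a) applies. It suffices to bound the oscillation of $u$ on each cell, and we may assume that $N$ is large.

The function $\xi(s;x,t)$ is analytic near the compact set $\{x\in\bar\Omega,\ 0\le s\le t\le T\}$, and so is definable on it. Hence the sets $A$ in (\ref{active}) form a definable family, with parameters $x,t,R\mu$ and $1/N$. They have at most $i_*$ components, for some fixed $i_*$. Let $\alpha_i(x,t)$, $i\le i_*$, be the right end point of the $i$th component, or $t$ if there are fewer than $i$ components. These functions are definable in $(x,t)$ and the parameters. Put $M_*:=\lfloor(N^2+1)R^2\rfloor+1$. Every node produced in the first $M_*$ applications of (\ref{recursion}) is one of the \emph{candidates} $\alpha_iq^{-j}$, $0\le j\le M_*$.

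Let $p_1$ be a positive integer, to be fixed below. Consider the subsets of $Q$ defined by the conditions
\begin{enumerate}
\item[(i)] $A\cap[\varsigma/q,\varsigma]\ne\emptyset$;
\item[(ii)] $q\varsigma\le t$, and $X(\sqrt\varsigma\,z,s)\in\Omega$ for all $s\in[\varsigma,q\varsigma]$;
\item[(iii)] $X(\sqrt t\,z,t)\in P_i$;
\item[(iv)] $\varsigma\le\lambda\varsigma'$;\quad $x_j\le\lambda$;\quad $t\le\lambda$.
\end{enumerate}
Here $\varsigma$ and $\varsigma'$ run over the candidates, $z$ runs over the points of $(NR)^{-1}\Z^n$ with $|z|\le R$, and $\lambda$ runs over the points of $N^{-p_1}\Z$ in a fixed interval containing $[0,1]$ and all coordinates of points of $Q$. The number of these sets is bounded by a power of $N$. They belong to finitely many definable families, in which $\mu,R,1/N,q,q^{-j},z$ and $\lambda$ are parameters. Apply Basu's theorem to these sets and $Q$.

Take two points in one cell. By (i) and (iv), the first $M_*$ applications of (\ref{recursion}) select the same candidates at both points, with the same pattern of fine and coarse steps. By (iv), the corresponding values of $x,t,s_m$ and $e_m$ differ by at most $CN^{-p_1}$.

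If the origin is not reached within $M_*$ steps, then $\Lambda>R^2$ at both points. If it is reached, the two values of $\Lambda$ differ by at most $CM_*N^{-p_1}\le1$, provided that $p_1\ge3$. So either $\Lambda>R^2-1$ at both points, or $\Lambda\le R^2$ at both. In the first case $|u|\le C/N$ at both points, by Lemma \ref{abandon}.

In the second case, write the mesh points as $y=\sqrt{s_m}\,z$ and $y'=\sqrt{s_{m+1}}\,z'$. The two schemes then have the same nodes $z$. By (ii) they have the same masks, and by (iii) they sample the same pieces of $\phi$. The weights are
\[
(NR)^{-n}G_{(1-N^{-2})e_m}\Bigl(z'-\sqrt{1-e_m}\,z-e_m\sqrt{s_{m+1}}\,\beta(\sqrt{s_m}\,z,s_m)\Bigr).
\]
Recall (\ref{beta-def}), the bound $e_m\ge(N^2+1)^{-1}$, and that $\xi$ is Lipschitz in all its arguments. We see that the weights, $k_mf_m$, $k_mb_m$ and $V_M$ are H\"older continuous with exponent $1/2$ in $(x,t,s_m,s_{m+1},e_m)$. Their H\"older constants are bounded by a power of $N$ that does not depend on $\ve$ or $p_1$.

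The row sums are at most $e^{O(\vartheta)}$, and the number of unknowns is bounded by a power of $N$. Hence the two values of $U$ differ by at most $CN^{p_2-p_1/2}$, where $p_2$ is independent of $p_1$. Choose $p_1\ge\max\{3,2p_2+2\}$ and apply Theorem \ref{main}(a) at both points.
\end{proof}

\begin{remark}
The mesh is determined by $\ve$, $N$, the flow and the geometry. Some restriction on $\phi$ is necessary. Let $n=1$ and $a=b=f=0$, and let $\phi$ alternate between $0$ and $1$ on infinitely many intervals. Then $u(\cdot,T)$ has arbitrarily many oscillations of size almost one as $\ve\to0$, whereas each cell meets the line $t=T$ in a bounded number of intervals. Theorem \ref{main} still applies to this problem.
\end{remark}

\section{Modifications for steady problems and inexact characteristics}\label{sec:mod}

\subsection{Steady problems}

Let $\Omega$ be bounded, let $a,b,f$ be independent of time, and consider
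\begin{equation}\label{elliptic}
-\ve\Delta u+a\cdot\nabla u+bu=f\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,\qquad a_1\ge\alpha>0\ \hbox{ in }\Omega.
\end{equation}
We apply the method to (\ref{problem}), with $\phi=0$, $R=\ln N$ and
\[
T:=2\alpha^{-1}\diam\Omega+16\alpha^{-2}\max\{1,\ve\ln N\}.
\]

\begin{theorem}\label{steady}
Assume (\ref{assume}), and let the flow be of finite type. There is a constant $p$ such that the solution of (\ref{elliptic}) satisfies
\[
\sup_{x\in\Omega}|U(x,T)-u(x)|\le CN^{-1}(\ln N)^p,\qquad 0<\ve\le1 .
\]
If $\ve\ln N\le1$, the bound holds with $p=2$.
\end{theorem}
\begin{proof}
The solution $u(x)$ is given by (\ref{FK}) with $\phi=0$ and $t=\infty$. For $s\ge T$, the event $\tau(Y)>s$ forces the first component of $\mu B_s$ to be at least $\alpha s-\diam\Omega\ge\alpha s/2$. This has probability at most $e^{-\alpha^2s/(16\ve)}$. So $u$ differs from the solution of (\ref{problem}) at time $T$ by at most $C/N$. If $\ve\ln N\le1$, then $T$ is a constant and Theorem \ref{main}(a) applies.

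Otherwise $T\le C\ve R\le CR$, and we must follow the dependence on $T$ in the proof of Theorem \ref{main}. Lemma \ref{count}(a) gives (\ref{KR}) with $C_0$ independent of $T$. An exponential dependence on $T$ arises only from the two uses of Gronwall's inequality, in (\ref{tail}) and in Lemma \ref{coupling}(c). We use instead the bound $|\beta|\le2\|a\|/\mu$. It shows that the drift accumulated by $Y$ or $Z$ up to time $s$ is at most $Cs/\mu\le C\sqrt{Rs}$. Hence $\|H_m\|_2\le C\sqrt{Rs_m}$. Also (\ref{tail}) holds for $\theta\ge R/2$, the only range that was used, with constants independent of $T$.

In Step 1 of Lemma \ref{boundary}, the term $LR^{-2}\cdot R\sqrt T\le CR^{-1/2}$ is still small. Every other constant $C$ is at most a polynomial in $T$ and $R$, and the constants $c$ in the exponents do not involve $T$. The error is therefore at most $CR^p/N$ for some fixed $p$.
\end{proof}

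\subsection{Inexact characteristics}\label{sec:inexact}

Theorem \ref{main} remains true if the method uses, in place of $\xi$, any Lipschitz curve $\tilde\xi$ with
\[
\tilde\xi(0)=x,\qquad |\tilde\xi'(s)+a(\tilde\xi(s),t-s)|\le\mu/N .
\]
Define $X$, $\beta$, $Y$ and $\mathcal F$ from $\tilde\xi$. In this frame the true diffusion has a defect bounded by $1/N$. By Lemma \ref{girsanov}, (\ref{FK}) then holds with an error of at most $C/N$. Apart from Lemma \ref{count}(b), the proofs use only (\ref{beta}) and a bound on the speed of the curve. Finally $|\tilde\xi(s)-\xi(s)|\le C\mu s/N$, so each $\theta_\ell$ changes by at most $1/2$ for large $N$. The count in the proof of Lemma \ref{count}(b) is valid for every $\Theta>0$, so $K$ remains bounded.

No method can avoid this dependence on the characteristics, as a standard adversary argument \cite{TWW} shows. Take $\Omega=(0,1)$, $T=1/4$, $b=f=0$ and $\phi=\one_{(1/4,1)}$. Fix $k\ge2$, and consider the flows $a=a(t)$ with $\|a-1\|_{C^k}\le1/2$. Suppose that a deterministic method approximates $u(x,T)$ from at most $P\ge1$ values of $a$.

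Put $x=1/2+d_*$ with $d_*=cP^{-k}$, and run the method on $a\equiv1$. Of $2P$ equal open subintervals of $[0,T]$, at least $P$ contain no sample. Placing smooth bumps on them gives an admissible flow $\tilde a$, with the same samples and with $\int_0^T(\tilde a-1)\,dt=2d_*$. The two characteristics from $(x,T)$ end at $1/4+d_*$ and $1/4-d_*$. By (\ref{FK}), the two solutions at $(x,T)$ are within $Ce^{-cd_*^2/\ve}$ of $1$ and $0$, respectively. So an error below $1/3$ for all these flows requires $P\ge c\,\ve^{-1/(2k)}$.

\section{Examples}\label{sec:ex}

\begin{example}\rm
Let $\Omega=(0,1)$ and $a(x,t)>0$ on $\bar Q$, as in \cite{GO1}. The flow is of finite type, and Theorem \ref{main}(a) gives almost first order uniform convergence. There may be any number of jumps in $\phi$ and $\phi'$, and there is no condition on $a_x$, on the corners or on $T$. This provides a parameter-uniform method for the case left open in \cite{GO1}, although it is not the scheme proposed there.
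\end{example}

\begin{example}\rm
Let $\Omega=(-1,1)^2$ and $a=(-x_2,x_1)$, cut off outside a large ball, and let $\phi$ be the indicator function of a slotted disc. The flow has a stagnation point, and each side of the square changes from inflow to outflow at its midpoint. Depending on its position, the disc may be carried into the boundary. Theorems \ref{main}(a) and \ref{mesh} both apply, for any final time.
\end{example}

\begin{example}\label{hemker}\rm
The Hemker problem \cite{Hemker} is
\[
-\ve\Delta u+u_{x_1}=0\ \hbox{ for }|x|>1,\qquad u=1\ \hbox{ for }|x|=1,\qquad u\to0\ \hbox{ as }|x|\to\infty,
\]
in the plane. Its solution is $u(x)=\P(\tau(Y)<\infty)$, where $Y=B$ because $\beta=0$. Fix $x_*\ge1$, and apply the method to (\ref{problem}) with $b=f=0$, $\phi=1$, $R=\ln N$ and $T=2(x_*+1)+16\max\{1,\ve\ln N\}$. It then approximates $\P(\tau(Y)>T)$.

If $x_1\le x_*$ and $T<\tau(Y)<\infty$, then the first component of $\mu B_s$ is at least $s/2$ for some $s\ge T$. By time inversion and the reflection principle, this has probability at most $e^{-T/(16\ve)}\le1/N$. The flow is of finite type, and the proof of Theorem \ref{steady} gives
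\[
\sup_{|x|>1,\ x_1\le x_*}|1-U(x,T)-u(x)|\le CN^{-1}(\ln N)^p,\qquad 0<\ve\le1 .
\]
This region includes the neighbourhoods of the two characteristic points. The method is completely explicit here: $A$ is found from a quartic equation in $\sqrt s$, and each mask tests whether a segment meets a disc.
\end{example}

\section{Appendix A: The number of time scales}

\begin{proof}[Proof of Lemma \ref{count}]
(a) Let $a_0:=1+\|a\|$. At most $C(1+\ln(1+T/\ve))$ levels are not contained in $(0,\ve/(2a_0^2)]$. On the other levels $|\rho(s)-\rho(0)|\le a_0s\le\frac12\mu\sqrt s$. So $\theta_\ell$ is within $1/2$ of $2^{\ell/2}\rho(0)/(\mu\sqrt t)$. If $\Theta\le\theta_\ell\le2\Theta$ and $\Theta\ge1$, this geometric sequence lies in $[\Theta/2,5\Theta/2]$, which happens for at most five values of $\ell$.

(b) Cover $\partial\Omega\times[0,T]$ by finitely many of the neighbourhoods $W$. By compactness there is an $s_*\in(0,1]$, independent of $(x,t)$, with the following property. Either the arc $(\xi(s),t-s)$, $0\le s\le\min\{s_*,t\}$, lies in one of these neighbourhoods, or $\rho(s)\asymp\rho(0)$ along it. In the first case consider the functions $F(s):=p_i(\xi(s),t-s)$. In the second case take $F\equiv\rho(0)$, with $d=0$. By (F2),
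\[
|F^{(d+1)}|\le C\sum_{j\le d}|F^{(j)}| .
\]
With $c_j:=F^{(j)}(0)/j!$, Gronwall's inequality gives $|F^{(d+1)}|\le C\max_{j\le d}|c_j|$ on the arc. Put $F^*(s):=\max_{j\le d}|c_j|s^j$. By Taylor's theorem, after decreasing $s_*$,
\[
\Bigl|F(s)-\sum_{j\le d}c_js^j\Bigr|\le Cs^{d+1}\max_{j\le d}|c_j|\le CsF^*(s)\le\tfrac14F^*(s).
\]
Call $s$ exceptional for $F$ if two different nonzero terms $|c_i|s^i$ and $|c_j|s^j$ have a ratio between $1/(4d)$ and $4d$. The exceptional points meet a bounded number of levels. At all other points one term dominates, and $\frac12F^*\le|F|\le\frac32F^*$.

Now let $\Theta>0$, $I_\ell\subset(0,s_*]$ and $\Theta\le\theta_\ell\le2\Theta$. Let the minimum defining $\theta_\ell$ be attained at $s$. Then $\xi(s)\in\Omega$, and (F1) gives $|F(s)|\asymp\Theta\mu\sqrt s$ for one of the functions $F$. So either $s$ is exceptional for $F$, or
\[
|c_j|\,s^{j-1/2}\asymp\Theta\mu\qquad\hbox{for some } j\le d .
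\]
Since $|j-1/2|\ge1/2$, each of these relations can hold on only a bounded number of levels. The number of levels not contained in $(0,s_*]$ is also bounded.

(c) In the maximum norm, the distance to the boundary of a polytope coincides at each point with one of finitely many affine functions. Composing these with the local diffeomorphism gives analytic functions $p_i$ that satisfy (F1). For (F2) we use Bautin's argument (see \cite{FY}). The ring of germs of real analytic functions at a point is Noetherian. So the ideal generated by $p_i,\mathcal Dp_i,\mathcal D^2p_i,\dots$ is generated by its first $d+1$ members, for some $d$. Thus $\mathcal D^{d+1}p_i=\sum_{j\le d}g_j\mathcal D^jp_i$ near the point, with analytic coefficients $g_j$.
\end{proof}

\section{Appendix B: Points deep in a boundary layer}

\begin{proof}[Proof of Lemma \ref{deep}]
We may assume that $\mu\sqrt{T/N}\le r_0/2$ and $J_0\ge1$. By (\ref{FK}),
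\[
|u(x,t)|\le CN^{-1}+C\,\P(\tau(Y)>t/N).
\]
The process $B$ has defect $-\beta(B_s,s)$, and $\E\int_0^{t/N}|\beta(B_s,s)|^2ds\le CN^{-2}$. By Lemma \ref{girsanov}, it is enough to show that $\P(\tau(B)>t/N)\le Ce^{-cJ_0}$.

Taking every second one of the $J_0$ levels, we find times $t_1<\dots<t_J\le t/N$ with $J\ge J_0/2$, $t_{i+1}\ge2t_i$ and $\rho(t_i)\le r_i:=\mu\sqrt{t_i}$. Choose $z_i\notin\Omega$ within $r_i$ of $\xi(t_i)$. The ball with centre $z_i-r_i\nu(z_i)$ and radius $\kappa r_i$ misses $\Omega$, since otherwise (\ref{cone}) with $\zeta=z_i$ would give $z_i\in\Omega$. Hence, if $\tau(B)>t/N$, each $B_{t_i}/\sqrt{t_i}$ avoids a certain ball $O_i$ of radius $\kappa$, whose centre is within distance $2$ of the origin. These balls have standard Gaussian measure at least $p_0>0$.

The points $B_{t_i}/\sqrt{t_i}$ form a Markov chain which preserves the standard Gaussian measure. Its transition operators are the Ornstein--Uhlenbeck operators $\mathcal T_i$ with correlations $\lambda_i=(t_i/t_{i+1})^{1/2}\le2^{-1/2}$. In $L^2$ of this measure, $\mathcal T_i$ fixes the constants and has norm $\lambda_i$ on their orthogonal complement. So, for functions $F_1,F_2$ of unit norm with means $\bar F_1,\bar F_2$,
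\begin{align*}
|\langle F_1,\mathcal T_iF_2\rangle|&\le|\bar F_1\bar F_2|+\lambda_i(1-\bar F_1^2)^{1/2}(1-\bar F_2^2)^{1/2}\\
&\le\lambda_i+(1-\lambda_i)|\bar F_1\bar F_2| .
\end{align*}
If $F_1$ vanishes on $O_i$ and $F_2$ vanishes on $O_{i+1}$, then $|\bar F_1\bar F_2|\le1-p_0$. Let $\Pi_i$ be multiplication by the indicator of the complement of $O_i$. We have shown that $\Pi_i\mathcal T_i\Pi_{i+1}$ has norm at most $1-p_0/4$. Therefore
\[
\P(\tau(B)>t/N)\le\langle1,\Pi_1\mathcal T_1\Pi_2\cdots\mathcal T_{J-1}\Pi_J1\rangle\le(1-p_0/4)^{J-1}.\qedhere
\]
\end{proof}

\end{document}
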